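\documentclass[prd,twocolumn,notitlepage,amsmath,amssymb,nofootinbib,10pt]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Summed form of the one-loop effective action in non-Abelian and gravitational backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro-Salas and Pla conjectured that the local Heisenberg-Euler factor sums all terms of the QED proper-time series that contain the invariants $\cF$ and $\cG$. The published proofs concern Abelian fields in flat space. We prove the factorization, to all orders and in any dimension, for scalar and Dirac fields in an arbitrary non-Abelian gauge field, matrix potential and metric. After symmetric ordering of the gauge matrices, the remainder is the exponential of a sum of connected invariants. For vector fields we obtain a summed form in which the spin factor enters additively, and we show that the multiplicative form fails for every spin above $1/2$. We also show that what the factor removes is the closed chains $\tr F^n$, and not all dependence on $\cF$ and $\cG$. In four dimensions the remainder contains terms that vanish with these invariants at seventh order in the proper time, and no choice of total derivatives removes all such terms.
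\end{abstract}

\maketitle

\section{Introduction and main results}

One-loop Lagrangians are known in closed form for a constant electromagnetic field \cite{HE,Schwinger,VT} and, more generally, for covariantly constant backgrounds \cite{Avramidi}. For a generic background one has only the proper-time series \cite{Gilkey,Vassilevich}. Sometimes a solvable case captures an infinite part of that series. The classic example is the exponential that sums all factors of the Ricci scalar, conjectured by Parker and Toms \cite{PT} and proved by Jack and Parker \cite{JP}.

Navarro-Salas and Pla \cite{NSP} proposed an electromagnetic counterpart. They divided the proper-time series of scalar and spinor QED by the Heisenberg-Euler factor of the local field. Their conjecture is that no term of the quotient vanishes when $\cF=\frac14F_{\mu\nu}F^{\mu\nu}$ and $\cG=\frac14\tilde F_{\mu\nu}F^{\mu\nu}$, but not their derivatives, are set to zero. They checked it through sixth order, outlined a version with gravity, and anticipated extensions to non-Abelian backgrounds and to spin 1.

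Franchino-Vi\~nas \emph{et al.} then showed that the closed chains $\tr F^n$ can be removed from the heat kernel to all orders, for scalars \cite{FV1} and for spinors \cite{FV2}. These works assume an Abelian field in flat space, and Ref.~\cite{FV2} lists the non-Abelian and curved cases as open. Moss and Naylor \cite{MN} had earlier observed, also for Abelian fields in flat space, that connected heat-kernel diagrams exponentiate and that the ring diagrams give Schwinger's determinant. Curved space with a covariantly constant Abelian field was treated in Ref.~\cite{AF}.

Here we settle the non-Abelian, curved and spin-1 cases, and we determine the limits of the factorization. We use Euclidean notation with proper time $t=is$. All series are formal, and their coefficients are the same local polynomials in every signature.

A background $X$ consists of a $d$-dimensional metric, a connection with values in a finite-dimensional Lie algebra $\fg$, and a $\fg$-valued potential $V$. The coupling is absorbed in the field strength, so $F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$ on scalars. No field equations are imposed, and $\fg=\mathfrak{gl}(N)$ allows arbitrary matrices. The operators for spin $\sigma=0,\frac12,1$ are
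\begin{align}
\Delta_0&=-\nabla^2+V+\xi R,\nonumber\\
\Delta_{1/2}&=-\nabla^2+V+\tfrac14R-\tfrac12\gamma^{\mu\nu}F_{\mu\nu},\label{ops}\\
(\Delta_1)^\mu{}_\nu&=(-\nabla^2+V)\delta^\mu_\nu+R^\mu{}_\nu-2F^\mu{}_\nu ,\nonumber
\end{align}
with $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$. The diagonal of $e^{-t\Delta_\sigma}$, traced over spin indices only, has an expansion $(4\pi t)^{-d/2}K_\sigma(x;t)$. We normalize the spinor trace so that $K_{1/2}=1+O(t)$. For a multiplet of mass $m$,
\be
\mathcal L^{(1)}_\sigma\propto\int_0^\infty\frac{dt}{t}\,\frac{e^{-m^2t}}{(4\pi t)^{d/2}}\,\Tr K_\sigma(x;t),
\ee
where $\Tr$ is the gauge trace. The symbols $\tr$ and $\det$ will refer to spacetime indices.

The coefficients of $K_\sigma$ are noncommutative polynomials in the fields, that is, elements of the enveloping algebra of $\fg$. By the Poincar\'e-Birkhoff-Witt theorem \cite{Dixmier}, each such element is the image of a unique ordinary polynomial in $\lambda\in\fg^*$ under the symmetrization map
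\be
\Sym\prod_{i=1}^r\langle\lambda,Y_i\rangle=\frac1{r!}\sum_{\pi}Y_{\pi(1)}\cdots Y_{\pi(r)} .
\ee
We write $K_\sigma=\Sym k_\sigma$ and call $k_\sigma$ the \emph{symbol}. We also put $f_{\mu\nu}=\langle\lambda,F_{\mu\nu}\rangle$ and $v=\langle\lambda,V\rangle$. For an Abelian field there is no difference between $K_\sigma$ and $k_\sigma$.

A \emph{vertex} is either a tensor $\nabla^jR_{\mu\nu\rho\tau}$, or $\langle\lambda,Y\rangle$ with $Y$ an iterated commutator, of length one or more, of the tensors $\nabla^jF$ and $\nabla^jV$. A \emph{graph} is a complete metric contraction of a product of vertices. It is \emph{connected} if the contractions join all its vertices. We call the connected graphs
\be
R,\qquad v,\qquad \tr f^n \label{elem}
\ee
\emph{elementary}, and all other connected graphs \emph{reduced}. A \emph{reduced series} is a power series in $t$ whose $n$th coefficient is a linear combination of reduced graphs of mass dimension $2n$. Its numerical coefficients are required to be independent of $d$, $\fg$ and the background.

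\begin{theorem}\label{main}
There are reduced series $C_0$, $C_{1/2}$, $C_1$ such that, for every background,
\begin{align}
k_0&=U_0\;e^{-t[v+(\xi-\frac16)R]}\;e^{C_0},\label{k0}\\
k_{1/2}&=U_{1/2}\;e^{-t[v+\frac1{12}R]}\;e^{C_{1/2}},\label{k12}\\
k_1&=k_0\big|_{\xi=0}\,\big(\tr e^{2tf}-tR+C_1\big),\label{k1}
\end{align}
where
\be
U_0={\det}^{1/2}\frac{tf}{\sinh tf},\qquad U_{1/2}={\det}^{1/2}\frac{tf}{\tanh tf}.
\ee
\end{theorem}

Every factor of an elementary invariant is thus displayed explicitly. Moreover, the coefficient of every disconnected invariant is fixed by those of the connected ones. For flat Abelian backgrounds, $U_0$ and $U_{1/2}$ are the factors of Ref.~\cite{NSP}. A version of Eqs.~\eqref{k0} and \eqref{k12} with an ordinary matrix prefactor is given in Eq.~\eqref{matrix}.

In Eq.~\eqref{k1} the spin factor $\tr e^{2tf}$ does not multiply the remainder. This cannot be avoided. Below, a total derivative means the divergence of a current whose coefficients are Lorentz-covariant polynomials in $F$ and its derivatives, of the appropriate mass dimension.

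\begin{theorem}\label{spin}
Let the background be flat, four-dimensional and Abelian, with $V=0$. Consider a field in the Lorentz representation $S=(j_L,j_R)\oplus(j_R,j_L)$ or $(j,j)$, with operator $-\nabla^2$ plus a Pauli term of gyromagnetic ratio $g\neq0$. Let $k_S$ be its spin-traced series and $U_S$ the value of $k_S$ for a constant field. Suppose that, up to total derivatives, $k_S=U_S\,\bar k$ and the coefficients of $\bar k$ are polynomials in reduced graphs. Then the field is a scalar or a Dirac spinor.
\end{theorem}

Finally, in four dimensions the chains $\tr F^n$ are polynomials in $\cF$ and $\cG$. For this reason their absence was taken in Refs.~\cite{FV1,FV2} to establish the conjecture as originally worded. The two statements are not equivalent, and the original one is false.

\begin{theorem}\label{four}
Consider scalar or spinor QED in four-dimensional Minkowski spacetime.

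(a) The coefficient of $t^7$ in $k_\sigma/U_\sigma$ has a nonzero part of type $F^5\,\partial\partial F$. Every invariant of this type vanishes wherever $\cF=\cG=0$.

(b) Add any total derivative to $k_\sigma$ and divide by $U_\sigma$. Infinitely many coefficients of the quotient have a nonzero two-derivative part, all of whose terms vanish wherever $\cF=\cG=0$.
\end{theorem}

The proof of Theorem~\ref{main} combines three known ideas: the product rule for heat kernels, much used by Gilkey \cite{GilkeyBook}; symmetric ordering, which Tseytlin applied to the Born-Infeld action \cite{Tseytlin}; and the replica argument for the exponentiation of Wilson lines \cite{replica}.

\section{Scalar fields}\label{sec:scalar}

We use two standard facts about an operator $-(\nabla^2+E)$ on a bundle with curvature $\Omega_{\mu\nu}$ \cite{Gilkey,GilkeyBook,Vassilevich}. Write the untraced diagonal of its heat kernel as $(4\pi t)^{-d/2}\sum_na_nt^n$.

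(i) The coefficient $a_n$ is a linear combination of complete contractions, of mass dimension $2n$, of ordered products of the Riemann tensor, $\Omega$, $E$ and their covariant derivatives. The numerical coefficients depend neither on $d$ nor on the bundle. In particular $a_0=1$ and $a_1=E+R/6$.

(ii) For an operator $\Delta'\otimes1+1\otimes\Delta''$ on a product manifold, the series is the tensor product of the two series.

Fact (i) defines $K_\sigma$ in the enveloping algebra. Fact (ii) holds there too, because finite-dimensional representations separate the elements of that algebra \cite{Dixmier}.

Call a series \emph{universal} if its coefficient of $t^n$, for $n\ge1$, is a linear combination of graphs of dimension $2n$ with coefficients independent of $d$, $\fg$ and the background. A product of graphs is a graph. Hence products of universal series are universal, and so are the inverse and the logarithm of a universal series that starts with $1$.

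The symbol of any expression of type (i) in $F$, $V$ and the Riemann tensor is universal. Indeed, an ordered product of $r$ elements of $\fg$ differs from its symmetrization by a fixed combination of products of length $r-1$, each with two factors replaced by their commutator. The claim follows by induction on $r$. In particular, $k_0$ is universal.

Given two backgrounds, define $X'\times X''$ by the product metric, the algebra $\fg'\oplus\fg''$, the sum of the connections and $V=V'+V''$. Symbols are now functions of $\lambda=(\lambda',\lambda'')$.

\begin{lemma}\label{rep}
Let $w$ be a universal series without constant term, such that $w(X'\times X'')=w(X')+w(X'')$ for all backgrounds. Then $w$ equals the sum of its connected terms.
\end{lemma}

\begin{proof}
On $X'\times X''$ the mixed components of $F$ and of the Riemann tensor vanish. The fields of each factor are covariantly constant along the other, and $[\fg',\fg'']=0$. A vertex with indices is therefore nonzero only if all its indices belong to one factor, and it then equals the vertex of that factor. The only vertex without indices is $v=v'+v''$. In a connected graph $\Gamma$ all indices must consequently lie in the same factor, so
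\be
\Gamma(X'\times X'')=\Gamma(X')+\Gamma(X''). \label{add}
\ee
Now take $N$ copies of $X$, all at the same point and with the same $\lambda$. If $\Gamma$ has $|\Gamma|$ connected components, Eq.~\eqref{add} gives $\Gamma(X^N)=N^{|\Gamma|}\Gamma(X)$. Let $\sum_\Gamma c_\Gamma\Gamma$ be a coefficient of $w$. The $c_\Gamma$ are the same for $X$ and for $X^N$, so additivity implies
\be
N\sum_\Gamma c_\Gamma\,\Gamma(X)=\sum_\Gamma c_\Gamma\,N^{|\Gamma|}\,\Gamma(X)
\ee
for every positive integer $N$. This is an identity between polynomials in $N$, and its linear term is the assertion.
\end{proof}

\begin{lemma}\label{fix}
Let $w$ be a universal series made of connected graphs. Suppose that its term of order $t$ vanishes, and that $w=0$ for constant Abelian fields in flat space with $V=0$. Then $w$ is a reduced series.
\end{lemma}

\begin{proof}
The only nonzero graphs of dimension two are $R$ and $v$, so the first condition removes them. Chains of odd length vanish identically. Every reduced graph contains a derivative, a commutator or a Riemann tensor, and so vanishes on the backgrounds in the second condition. The only graph that survives there at order $t^{2n}$ is $\tr f^{2n}$, which is nonzero for a magnetic field. Its coefficient must therefore vanish.
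\end{proof}

We can now prove Eq.~\eqref{k0}. On a product background $\Delta_0=\Delta_0'\otimes1+1\otimes\Delta_0''$, so $K_0=K_0'\otimes K_0''$. Since $\fg'$ and $\fg''$ commute,
\be
\Sym\big[p'(\lambda')\,p''(\lambda'')\big]=\Sym p'\otimes\Sym p''
\ee
for all polynomials $p'$ and $p''$. Hence $k_0=k_0'k_0''$. By Lemma~\ref{rep}, $\log k_0$ contains only connected graphs. So does
\be
C_0=\log k_0-\tfrac12\tr\log\frac{tf}{\sinh tf}+t\big[v+(\xi-\tfrac16)R\big].
\ee
This series has no term of order $t$, by the value of $a_1$. It vanishes for a constant Abelian field, because there $k_0=U_0$ \cite{Schwinger}. Lemma~\ref{fix} shows that $C_0$ is reduced, which proves Eq.~\eqref{k0}.

As an illustration, the terms of $a_3$ with one $V$, two $F$'s and no derivatives are \cite{Gilkey}
\be
-\tfrac1{60}\big(2VF_{\mu\nu}F^{\mu\nu}+F_{\mu\nu}VF^{\mu\nu}+2F_{\mu\nu}F^{\mu\nu}V\big).
\ee
Their symbol is
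\be
-\tfrac1{12}\,v\,f_{\mu\nu}f^{\mu\nu}-\tfrac1{180}\big\langle\lambda,[F_{\mu\nu},[F^{\mu\nu},V]]\big\rangle .
\ee
The first term comes from $U_0e^{-tv}$, and the second is a reduced graph.

The prefactor can also be extracted as a matrix. Define
\be
\mathcal U_0=\exp\Big\{\tfrac12\tr\log\frac{tF}{\sinh tF}-t\big[V+(\xi-\tfrac16)R\big]\Big\},
\ee
where $\tr F^n=F^{\mu_1}{}_{\mu_2}F^{\mu_2}{}_{\mu_3}\cdots F^{\mu_n}{}_{\mu_1}$ is an ordered product. On a product background the exponent is a sum of two commuting terms, one from each factor. The symbol of $\mathcal U_0^{-1}K_0$ is therefore universal and multiplicative. It equals $1+O(t^2)$, and it equals $1$ for constant Abelian fields. Applying the two lemmas to its logarithm gives
\be
K_0=\mathcal U_0\,\Sym e^{\tilde C_0}, \label{matrix}
\ee
with another reduced series $\tilde C_0$.

\section{Spinor fields}

For $\Delta_{1/2}$ we insert in (i)
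\begin{align}
\Omega_{\mu\nu}&=F_{\mu\nu}+\tfrac14R_{\mu\nu\alpha\beta}\gamma^{\alpha\beta},\nonumber\\
E&=\tfrac12\gamma^{\mu\nu}F_{\mu\nu}-\tfrac14R-V .
\end{align}
The gamma matrices are covariantly constant, commute with $\fg$, and occur in even numbers. The normalized trace of an even product of them is a signed sum of products of metrics. This sum is the same in every dimension and in every Clifford module. Each gamma index is contracted with a field tensor, so no factor of $d$ arises. It follows that $k_{1/2}$ is universal.

To treat products, we may use the Clifford algebra itself as the module. For $X'\times X''$ it is the tensor product of the modules of $X'$ and $X''$, and the two commuting even subalgebras act on the separate factors. The operator splits as in (ii), and the normalized trace factorizes. Thus $k_{1/2}=k_{1/2}'k_{1/2}''$, and Lemma~\ref{rep} applies to $\log k_{1/2}$.

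At first order $k_{1/2}=1-t(v+R/12)+O(t^2)$. For a constant Abelian field $k_{1/2}=U_0\det^{1/2}(\cosh tf)=U_{1/2}$ \cite{Schwinger}. Lemma~\ref{fix} now gives Eq.~\eqref{k12}. The proof of Eq.~\eqref{matrix} also carries over, with $\sinh$ replaced by $\tanh$ and $\xi-\frac16$ by $\frac1{12}$.

For $SU(2)$ the gauge trace of the prefactor can be written explicitly, although the components of the field do not commute. Let $F=-iF^aJ_a$ in isospin $j$, and let $\lambda_a$ be the symbol of $J_a$. If $\bar p(r)$ is the average of $p(r\vec n)$ over unit vectors $\vec n$, then
\be
\Tr\Sym p=\sum_{m=-j}^{j}\frac{d}{dr}\big[r\,\bar p(r)\big]_{r=m}. \label{su2}
\ee
It suffices to check this on the generating function $p=e^{\vec\lambda\cdot\vec y}$. There $\Sym p=e^{\vec J\cdot\vec y}$ and $r\bar p=\sinh(r|\vec y|)/|\vec y|$, so both sides equal $\sum_m\cosh(m|\vec y|)$. In flat space with $V=0$, the part of the Lagrangian without derivative or commutator vertices is therefore
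\be
\sum_{m=-j}^{j}\frac{d}{dr}\Big[r\!\int\frac{d^2n}{4\pi}\,\mathcal L_{\rm HE}(r\,n^aF^a)\Big]_{r=m},
\ee
order by order in the field. Here $\mathcal L_{\rm HE}$ is the Abelian Lagrangian for unit charge and the same spin.

\section{Vector fields and higher spins}

For $\Delta_1$, the curvature $\Omega$ is $F$ times the unit matrix plus the Riemann tensor, and $E=-V+2F-\mathrm{Ric}$. Expand the expressions in (i) accordingly. The terms that contain only the unit matrix give $d\,k_0$, where $\xi=0$ throughout this section. In all other terms the trace contracts indices of field tensors and produces no factor of $d$. Hence
\be
w=k_1/k_0-d
\ee
is universal and has no constant term.

The tangent bundle of a product is a direct sum, whereas its spinor module is a tensor product. On vectors tangent to the first factor $\Delta_1=\Delta_1'\otimes1+1\otimes\Delta_0''$, and similarly for the second factor. Therefore
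\be
k_1=k_1'\,k_0''+k_0'\,k_1'',
\ee
and $w$ is additive. By Lemma~\ref{rep} it contains only connected graphs. Its first term is $-tR$, and for a constant Abelian field it equals $\tr e^{2tf}-d$. Lemma~\ref{fix} shows that $C_1=w+d-\tr e^{2tf}+tR$ is reduced. This completes the proof of Theorem~\ref{main}.

In the background Feynman gauge, the ghosts of Yang-Mills theory subtract two scalars in the adjoint representation. The complete gluon loop is thus given by Eq.~\eqref{k1} with $V=0$ and with $\tr e^{2tf}$ replaced by $\tr e^{2tf}-2$.

\begin{proof}[Proof of Theorem~\ref{spin}]
Take a periodic, nonconstant field $B(x_1)$ in the $(12)$ plane and a constant field $b$ in the $(34)$ plane. Total derivatives integrate to zero over a period. The Pauli term is diagonal, with eigenvalues $-g(m_1B+m_2b)$, where
\be
m_1=m_L+m_R,\qquad m_2=m_L-m_R
\ee
run over the weights of $S$.

For the two-dimensional operator $-\nabla^2-\eta B$, consider the part of the integrated series that is quadratic in $B$ and has two derivatives. It comes from $a_3$ \cite{Gilkey,Vassilevich} and equals
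\be
t^3\Big(\frac1{60}-\frac{\eta^2}{12}\Big)\int dx_1\,B'^2 .
\ee
With $y=tb$, the corresponding part of $\int k_S\,dx_1$ is
\be
\frac{y}{\sinh y}\sum_{m}e^{gm_2y}\Big(\frac1{60}-\frac{g^2m_1^2}{12}\Big)\,t^3\!\int dx_1\,B'^2 . \label{lhs}
\ee

By Eq.~\eqref{add}, every reduced graph is independent of $b$, and hence so is $\bar k$. Also $\bar k=1+O(B^2)$, since a complete contraction of a single tensor $\partial^jF$ vanishes. The same part of $\int U_S\bar k\,dx_1$ is therefore
\be
c\;\frac{y}{\sinh y}\sum_me^{gm_2y}\;t^3\!\int dx_1\,B'^2
\ee
for some constant $c$. Comparison with Eq.~\eqref{lhs} requires
\be
\sum_mm_1^2\,e^{gm_2y}=\text{const}\times\sum_me^{gm_2y}. \label{crit}
\ee
Distinct exponentials are linearly independent. The mean of $m_1^2$ over the states with a given $m_2$ must then be independent of $m_2$.

Suppose that $j_L,j_R>0$. This mean is $(j_L-j_R)^2$ for $m_2=j_L+j_R$, and $(j_L-j_R)^2+1$ for $m_2=j_L+j_R-1$, a contradiction. If $j_R=0$, then $m_1^2=m_2^2$, which is constant only for $j_L\le\frac12$. The case $j_L=0$ is the same.
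\end{proof}

Subtracting $\nu$ scalars from the vector does not restore the factorization. Here $\nu=2$ for a massless gauge boson, and $\nu=1$ for a massive one together with its Goldstone field. The two sums in Eq.~\eqref{crit} become $2$ and $2\cosh2y+2-\nu$. They cease to be proportional at order $y^2$, that is, at fifth order in the proper time.

\section{Dependence on $\cF$ and $\cG$ in four dimensions}

A reduced graph can contain long open chains of field strengths. In four dimensions these are shortened by the Cayley-Hamilton identity $F^4=-2\cF F^2+\cG^2$, written here for the real Minkowski field. For example, $(F^5)^{\mu\nu}\partial^2F_{\mu\nu}$ is reduced, and yet it vanishes when $\cF=\cG=0$. The following lemma makes this observation independent of any basis of invariants. Its proof is the usual boost-weight argument (see, e.g., Ref.~\cite{VSI}).

\begin{lemma}\label{null}
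At a point where $\cF=\cG=0$, every Lorentz invariant of type $F^k\,\partial\partial F$ with $k\ge4$, or of type $F^k\,\partial F\,\partial F$ with $k\ge5$, vanishes for all values of the derivatives.
\end{lemma}

\begin{proof}
At such a point $F=\ell\wedge e$, with $\ell$ null and $e$ orthogonal to $\ell$. Complete $\ell$ to a null frame, and consider the boosts that rescale $\ell$ and fix the transverse directions. Under them $F$ has weight $+1$. The components of any vector or two-form have weights $-1$, $0$ and $1$, so those of $\partial^jF$ have weights at least $-(j+1)$. An invariant receives contributions only from products of total weight zero. For the two types above, the total weight is at least $k-3$ and $k-4$, respectively.
\end{proof}

In particular, for $n\ge8$ \emph{every} two-derivative invariant of order $t^n$ vanishes with $\cF$ and $\cG$. It remains to show that such terms do occur. We use static magnetic fields of fixed direction, absorb the charge in $B$, and put $z=tB$. The factors $U_\sigma$ reduce to
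\be
u_0=\frac{z}{\sinh z},\qquad u_{1/2}=z\coth z .
\ee
The transverse operator is $-\nabla^2-\eta B$. For scalars $\eta=0$, and for spinors we average over $\eta=\pm1$.

\begin{proof}[Proof of Theorem~\ref{four}(a)]
Take $B=B_0+cr^2$, with $r$ the transverse radius. At the origin, the terms linear in $c$ are exactly those of type $F^k\partial\partial F$. Only zero angular momentum contributes to the kernel there. In the symmetric gauge we may therefore replace the operator by
\be
-\partial_\perp^2+\Big(\frac{B_0r}{2}+\frac{cr^3}{4}\Big)^2-\eta(B_0+cr^2).
\ee
This is an oscillator perturbed by $c(B_0r^4/4-\eta r^2)+O(c^2)$. For oscillator paths that start and end at the origin, each coordinate is Gaussian, with variance
\be
G(\tau)=\frac{2\sinh(B_0\tau)\sinh(B_0(t-\tau))}{B_0\sinh z}.
\ee
Thus $\langle r^2\rangle=2G$ and $\langle r^4\rangle=8G^2$. The relative change of the kernel is $2c\int_0^t(\eta G-B_0G^2)\,d\tau$, where
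\begin{align}
\int_0^tG\,d\tau&=\frac{z\coth z-1}{B_0^2},\nonumber\\
\int_0^tG^2d\tau&=\frac1{2B_0^3}\Big(2z+\frac{3z}{\sinh^2z}-3\coth z\Big).
\end{align}
For spinors, the weights $e^{\eta z}$ replace $\eta$ by $\tanh z$. Since $\partial_\perp^2B=4c$, we find
\be
k_\sigma/U_\sigma=1+t^2q_\sigma(z)\,\partial_\perp^2B+O(c^2),
\ee
with
\begin{align}
q_0&=-\frac1{4z^2}\Big(2z+\frac{3z}{\sinh^2z}-3\coth z\Big)\nonumber\\
&=-\frac z{15}+\frac{z^3}{105}-\frac{2z^5}{1575}+\cdots,\\
q_{1/2}&=q_0+\frac{z-\tanh z}{2z^2}\nonumber\\
&=\frac z{10}-\frac{2z^3}{35}+\frac{9z^5}{350}+\cdots .
\end{align}
The coefficient of $t^7B^5\partial_\perp^2B$ is nonzero in both cases. Lemma~\ref{null} with $k=5$ gives the second assertion.
\end{proof}

For part (b) we need the two-derivative action of Cangemi, D'Hoker and Dunne \cite{CDD}. In our normalization it states that, for $B=B(x_1)$, the two-derivative part of $k_\sigma$ equals $t^3\varphi_\sigma(z)B'^2$ up to a total derivative, where
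\be
\varphi_0=\frac{u_0'''+u_0'}{8z},\qquad \varphi_{1/2}=\frac{u_{1/2}'''}{8z}. \label{phi}
\ee
This can be checked with Landau levels. Set $\mu=2n+1-\eta$ and $\kappa=1-\eta^2$. Second-order perturbation theory about the guiding center gives the energies
\be
\mu B+\frac{(\mu^2+\kappa)B''}{8B}-\frac{(3\mu^2+\kappa)B'^2}{8B^2}.
\ee
Summing with the density $B/2\pi$ and integrating $B''$ by parts yields $\varphi=(u'''+\kappa u')/8z$, where $u=2z\sum_ne^{-\mu z}$.

\begin{proof}[Proof of Theorem~\ref{four}(b)]
For $B=B(x_1)$, the two-derivative part of the quotient has the form
\be
t^3p(z)B'^2+t^2q(z)B'',
\ee
with power series $p$ and $q$. Multiply it by $u_\sigma$ and integrate over a period of a positive, nonconstant, periodic $B$. The added total derivative drops out. Comparing each order in $t$ with Eq.~\eqref{phi}, we obtain
\be
u_\sigma\,p-(u_\sigma\,q)'=\varphi_\sigma . \label{pq}
\ee
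Suppose that only finitely many coefficients of the quotient had a two-derivative part. Then $p$ and $q$ would be polynomials, and Eq.~\eqref{pq} would be an identity between meromorphic functions. At $z=i\pi$ the function $u_\sigma$ has a simple pole, so the left side would have at most a double pole. The right side has a pole of order four, a contradiction. Hence infinitely many coefficients have a nonzero two-derivative part, and Lemma~\ref{null} applies to all those of order $t^8$ or higher.
\end{proof}

A different prefactor does not help. Suppose that it is a series in $t^2\cF$ and $t^2\cG$ that starts with $1$ and differs from $U_\sigma$. Then the derivative-free part of the quotient already contains terms that vanish with $\cF$ and $\cG$.

Equation~\eqref{pq} also bears on pair production. For an electric field, $z=i\pi$ is the first Schwinger pole. The proof shows that $p$ and $q$ cannot both be regular there. Derivative corrections to the pair-creation rate therefore cannot be obtained by treating the remainder as a regular factor at the poles of $U_\sigma$.

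\section{Conclusions and final comments}

The factorization proposed in Ref.~\cite{NSP} follows from the behavior of heat kernels on product backgrounds. This argument covers every gauge algebra, matrix potential and metric, and it exponentiates all connected invariants together with the elementary ones. It also accounts for the role of spin. Scalar and spinor kernels multiply on product spaces, which gives Eqs.~\eqref{k0} and \eqref{k12}. Vector indices form a direct sum, which gives Eq.~\eqref{k1}. In four dimensions the multiplicative form holds for no spin above $1/2$.

The property that holds to all orders is the absence of the factors \eqref{elem} from the remainder. The stronger property, that the Heisenberg-Euler factor contains all the dependence on $\cF$ and $\cG$ in four dimensions, fails. For the heat kernel, the failure is visible one order beyond the range examined in Ref.~\cite{NSP}.

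Theorem~\ref{main} is a statement about formal series. It does not address their convergence, nor does it give the reduced series in closed form. For commuting fields, Refs.~\cite{FV1,FV2} sum certain families of graphs with derivatives explicitly. Equation~\eqref{k0} reduces the non-Abelian version of that problem to a sum over connected graphs.

\end{document}
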